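# Polylogarithms for $GL_2$ over arbitrary number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graf proved that the topological polylogarithm generates Harder's Eisenstein cohomology of $GL_2$ over a totally real field in positive degrees, except for certain spherical classes with trivial coefficients. We remove both the exception and the hypothesis on the field. We construct polylogarithms on families of real tori whose coefficients are locally constant at the real places and holomorphic, antiholomorphic or pluriharmonic at the complex places. Their specializations generate the whole Eisenstein cohomology in positive degrees, for every number field and every coefficient system. Over a totally real field the construction, spherical classes included, is topological and defined over $\mathbb Q$. Over any other field the Eisenstein classes of the topological polylogarithm vanish. We also determine the kernel and image of the corresponding operators for $GL_n$.

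## 1. Introduction and overview

### 1.1 Eisenstein cohomology over a number field

Let $F$ be a number field of degree $d$ with $r$ archimedean places, ring of integers $\mathcal O$ and norm $\mathrm N$. Put $\Sigma=\operatorname{Hom}(F,\mathbb C)$. Let $\Gamma\subset SL_2(F)$ be a torsion-free congruence subgroup and $S=\Gamma\backslash X$ its locally symmetric space. For a cofinal family of levels, the connected components of the adelic spaces for $GL_2$ are of this form. The irreducible coefficient systems are $M_k=\bigotimes_{\tau\in\Sigma}\operatorname{Sym}^{k_\tau}\mathbb C^2$.

Harder [Ha] determined the image of the restriction to the Borel–Serre boundary,
$$\operatorname{res}:H^\bullet(S,M_k)\to H^\bullet(\partial S,M_k)=\bigoplus_{J\subset\Sigma}B_J .$$
The summand $B_J$ belongs to the character
$$\lambda_J(a)=\prod_{\tau\in J}\tau(a)^{k_\tau+2}\prod_{\tau\notin J}\tau(a)^{-k_\tau}.$$
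It vanishes unless $\lambda_J$ is trivial on a subgroup of finite index of $\mathcal O^\times$. In that case $|\lambda_J|=|\mathrm N|^{\sigma(J)}$, and $\sigma(J)+\sigma(J^c)=2$ for the complement $J^c$.

From each such pair $\{J,J^c\}$ choose one member with $\sigma\ge1$, and call the resulting set $\mathcal P$. To $\omega\in B^+=\bigoplus_{J\in\mathcal P}B_J$ one attaches an Eisenstein series $\operatorname{Eis}_H(\omega)$, which is a differential form on $S$ (see §4.1). The classes of those forms which are closed make up the Eisenstein cohomology $H^p_{\rm Eis}(S,M_k)$ for $p>0$.

### 1.2 Polylogarithms and their Eisenstein classes

The topological polylogarithm of Nori [No] and Beilinson–Kings–Levin [BKL] lives on a family of tori with fiber $(F\otimes\mathbb R)^2/L$. It attaches a rational class of degree $2d-1$ on the base to each rational Schwartz–Bruhat function $f$ with $f(0)=\int f=0$.

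Following an idea of Kings, Graf [Gr] decomposed this class along the central units. For totally real $F$ he obtained classes on $S$ in the degrees $2d-1-q$, where $0\le q\le d-1$. He proved that they generate the Eisenstein cohomology if $k\neq0$ or $q=0$. For $k=0$ and $q>0$ they miss the spherical classes. He also observed that the construction gives zero for $F=\mathbb Q(i)$ [Gr, §1.4].

For totally imaginary fields there are coherent variants, due to Kings–Sprang [KS] and Bergeron–Charollois–García [BCG2]. Du [Du] has recently computed the Kings–Sprang classes for $GL_n$, and their constant terms in the Bianchi case. In our notation these works concern sets $J$ containing exactly one embedding above each place. For $F=\mathbb Q$ and all $n$, the topological classes are compared with Eisenstein series in [BCG1].

### 1.3 Polylogarithms of type $J$

For each $J\in\mathcal P$ we replace the de Rham complex of the torus by another elliptic complex, chosen place by place. A differential equation then characterizes a polylogarithm of type $J$. Specialization and decomposition along the units give operators $\operatorname{Eis}^J_q$, for $0\le q\le r-1$, with values in $H^{|J|+r-1-q}(S,M_k)$. To reach the spherical classes we allow a pole along the zero section, that is, $f(0)\ne0$.

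**Theorem A.** *For every number field $F$, every weight $k$ and every $p>0$,*
$$H^p_{\rm Eis}(S,M_k)=\bigoplus_{\substack{J\in\mathcal P,\ 0\le q\le r-1\\ |J|+r-1-q=p}}\operatorname{im}(\operatorname{Eis}^J_q).$$
*The map $\operatorname{res}$ is an isomorphism from this space onto $\operatorname{res}H^p(S,M_k)$.*

**Theorem B.** *(i) If $F$ is totally real, each operator $\operatorname{Eis}^J_q$ is, up to a non-zero constant, obtained from the topological polylogarithm with $\mathbb Q$-coefficients. This includes the operators producing the spherical classes.*

*(ii) If $F$ has a complex place, all Eisenstein classes of the topological polylogarithm of the standard representation vanish rationally.*

Some comments are in order.

1. For totally real $F$ and $k=0$, the classes missing in [Gr] form a quotient of dimension $\binom{d-1}{q}$ in degree $2d-1-q$, for $1\le q\le d-1$. Theorems A and B supply them. They thus prove Harder's rationality theorem over totally real fields in all positive degrees without multiplicity one.
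2. For imaginary quadratic $F$, a set $J$ with one element gives $H^1_{\rm Eis}$, and the pluriharmonic type $J=\Sigma$ gives $H^2_{\rm Eis}$.
3. If $F$ has a complex place, our classes are constructed over $\mathbb C$ and we make no rationality claim. Theorem B(ii) shows that the topological polylogarithm cannot serve in that case.
4. Everything except Theorem A is proved for $GL_n$, $n\ge2$. Theorem 4.4 identifies the image with a space of Eisenstein classes induced from characters of the parabolic of type $(1,n-1)$. For $n\geq 3$ we do not claim to reach the rest of the Eisenstein cohomology.

### 1.4 Outline

Chapter 2 defines the polylogarithms. Chapter 3 computes their specializations by Nori's method. Chapter 4 compares these with Harder's classes by means of a horospherical map, following the plan of [Gr], and proves Theorem A. Chapter 5 proves Theorem B.

## 2. The polylogarithm of type $J$

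### 2.1 Notation

From now on $n\ge2$, $V=F^n$, $m=nd$, and $\Gamma\subset SL_n(F)$ is a torsion-free congruence subgroup. The letter $v$ denotes an archimedean place, and $d_v=[F_v:\mathbb R]$. We have $V_{\mathbb R}=\prod_vV_v$ and $V_{\mathbb C}=\bigoplus_\tau V_\tau$. An element $\xi$ of the $F_{\mathbb R}$-dual $V^*_{\mathbb R}$ defines the character $e_\xi(w)=\exp(2\pi i\sum_\tau\xi_\tau(w_\tau))$ of $V_{\mathbb R}$.

Fix $k\in\mathbb Z_{\ge0}^\Sigma$. For $J\subset\Sigma$ and $a\in F_{\mathbb R}^\times$ put
$$\lambda_J(a)=\prod_{\tau\in J}a_\tau^{k_\tau+n}\prod_{\tau\notin J}a_\tau^{-k_\tau},\qquad M_J=\bigotimes_{\tau\in J}\operatorname{Sym}^{k_\tau}V_\tau\otimes\bigotimes_{\tau\notin J}\operatorname{Sym}^{k_\tau}V_\tau^* .$$
If $\lambda_J$ is trivial on a subgroup of finite index of $\mathcal O^\times$, then $|\lambda_J|=|\mathrm N|^\sigma$ by Dirichlet's unit theorem. We call $J$ *admissible* if this holds with $\sigma\ge1$. An admissible $J$ contains an embedding above every $v$. We call the case $J=\Sigma$, $k=0$ *exceptional*.

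Fix an admissible $J$, and write $\lambda=\lambda_J$, $M=M_J$ and $c=(n-1)|J|+r$.

**Functions.** Let $\mathcal S$ be the space of $\Gamma$-invariant Schwartz–Bruhat functions on $V(\mathbb A_f)$. Put
$$\mathcal S'=\{f\in\mathcal S:\textstyle\int f=0\},\qquad \mathcal S^0=\{f\in\mathcal S':f(0)=0\}.$$
Choose $N\ge3$ with $\Gamma(N)\subset\Gamma$. Let $G_N\subset SL_n(\hat{\mathcal O})$ and $U_N\subset\hat{\mathcal O}^\times$ be the principal congruence subgroups. By strong approximation every $f\in\mathcal S$ is $G_N$-invariant. The group $G_N$ is normal in $SL_n(\hat{\mathcal O})$ and contains $\operatorname{diag}(b,b^{-1},1,\dots,1)$ for $b\in U_N$. Hence its orbits in $V(\mathbb A_f)$ and $V^*(\mathbb A_f)$ are stable under the scalars $U_N$.

Let $E$ be the group of totally positive units $a\equiv1\bmod N$ with $\lambda(a)=1$. It is free of rank $r-1$ and fixes every $f\in\mathcal S$.

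**Spaces.** Let $X_v$ be the space of euclidean or hermitian norms of determinant one on $V_v$. Put
$$X=\prod_vX_v,\qquad S=\Gamma\backslash X,\qquad Y=\Big\{y\in\mathbb R^r:\sum_v d_vy_v=0\Big\},\qquad \tilde X=X\times Y.$$
We also regard $Y$ as $\mathbb R^r/\mathbb R(1,\dots,1)$. A unit $a\in E$ acts on $Y$ by translation by $(\log|a_v|)_v$, so that $(\Gamma\times E)\backslash\tilde X=S\times Y/E$. A point $(x,y)$ gives the norms $\|\xi_v\|=e^{y_v}|\xi_v|_x$ on $V_v^*$, their orthogonal sum on $V_{\mathbb R}^*$, and the dual norm on $V_{\mathbb R}$. These norms are $\Gamma\times E$-equivariant.

For $f\in\mathcal S$ choose a $\Gamma$-stable $\mathcal O$-lattice $L\subset V$ of periods of $f$. Then $f$ is a function with finite support $D$ on $V/L\subset T=V_{\mathbb R}/L$. Normalize delta distributions by the Haar measure giving $\mathcal O^n$ covolume one. Then
$$\delta_f:=\sum_{t\in D}f(t)\delta_t=\sum_{\xi\in V^*}\hat f(\xi)e_\xi ,$$
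where $\hat f$ is the adelic Fourier transform. The condition $\int f=0$ means $\hat f(0)=0$, and $f(0)=0$ means $\int\hat f=0$.

### 2.2 The coefficient complex

Put $R=\prod_{j\ge0}\operatorname{Sym}^jV_{\mathbb C}$, and view $V_\tau^*$ as a space of constant $1$-forms on $T$. In its continuous trivialization the logarithm sheaf is $R$ with the connection $\mathrm d-\sum_\tau\kappa_\tau$, where $\kappa_\tau\in V_\tau\otimes V_\tau^*$ is the identity [Gr, §2.4].

Let $\partial_\tau$ be the part of the exterior derivative of $T$ in the coordinates $w_\tau$, and put $\nabla_\tau=\partial_\tau-\kappa_\tau$. On the Fourier mode $e_\xi$ this operator is exterior multiplication by
$$\omega_\tau=2\pi i\,\xi_\tau-\kappa_\tau .$$

**Definition 2.1.** We define a graded vector space $K_v$, and a differential $\nabla_v$ on functions on $T$ with values in $K_v\otimes R$.

(a) If $J$ contains exactly one embedding $\tau$ above $v$, then $K_v=\bigwedge V_\tau^*$ and $\nabla_v=\nabla_\tau$.

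(b) If $J$ contains two embeddings $\tau\ne\bar\tau$ above $v$, then $K_v=\mathbb C\oplus(\bigwedge^{\ge1}V_\tau^*\otimes\bigwedge^{\ge1}V_{\bar\tau}^*)$. The summand $\mathbb C$ has degree $0$, a $j$-form in the second summand has degree $j-1$, and
$$\nabla_v(g,b)=\big(0,\ \nabla_\tau\nabla_{\bar\tau}g-(\nabla_\tau+\nabla_{\bar\tau})b\big).$$

Put $K=\bigotimes_vK_v$ and $\nabla=\mathrm d+\sum_v\nabla_v$, with the usual sign rule. From here on $\mathrm d$ is the exterior derivative of $\tilde X$, unless it is applied to forms on another space.

Without the twist by $\kappa_\tau$, case (a) is the de Rham complex for real $v$ and a Dolbeault complex for complex $v$. Case (b) is Bigolin's complex for pluriharmonic functions. Imposing such conditions place by place is in the spirit of the plectic Green currents of Nekovář–Scholl [NS].

The top degree of $K$ is $c$, and $K^c$ is spanned by $o=\prod_{\tau\in J}\mathrm{vol}_\tau$, where $\mathrm{vol}_\tau$ spans $\bigwedge^nV_\tau^*$. We tacitly twist $K$ and $M$ by the line $\bigotimes_{\tau\in J}\bigwedge^nV_\tau$. Then $o$ is $\Gamma\times E$-invariant, and $E$ acts on $M$ through $\lambda$, hence trivially.

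### 2.3 Construction of the polylogarithm

A *symbol* is a smooth function on $\tilde X\times(V_{\mathbb R}^*\setminus0)$ which is a finite sum of functions positively homogeneous in $\xi$. We call it *interior* if it vanishes near the locus where some $\xi_v$ is zero. Put $\nu(\xi)=\prod_v|\xi_v|_x^{d_v}$.

**Lemma 2.2.** *Let $a$ be a symbol. Then $\sum_{\xi\neq0}\hat f(\xi)a(\xi)e_\xi$ is a smooth family of distributions on $T$, and it is a smooth function on $\tilde X\times(T\setminus D)$. If $a$ is interior, the same holds for $a\nu^{-s}$, and the resulting function is entire in $s$.*

*Proof.* The series is a linear combination of translates, by points of $D$, of $\sum a(\xi)e_\xi$, summed over the non-zero points of the dual lattice. The coefficients grow polynomially.

Given $0\neq w\in T$, choose $\xi_0$ in the dual lattice with $e_{\xi_0}(w)\ne1$. Multiplication by $(1-e_{\xi_0})^j$ replaces the coefficients by their $j$-th differences, which lowers the order of growth by $j$. For large $j$ the new series converges with any prescribed number of derivatives. The estimates are locally uniform on $\tilde X$ and, for $a\nu^{-s}$, in $s$. ∎

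Let $\mathcal C$ consist of the $\Gamma\times E$-invariant smooth forms on $\tilde X$, with values in $K\otimes R$-valued distributions on $T$, which are smooth on $\tilde X\times(T\setminus D)$ and have vanishing zeroth Fourier coefficient. These conditions are imposed in each degree of $R$ separately.

**Proposition 2.3.** *The complex $(\mathcal C,\nabla)$ is acyclic.*

*Proof.* Let $\partial(\xi)$ be the action of $\sum_v\nabla_v$ on the mode $e_\xi$, with all $\kappa_\tau$ set to zero. If $\xi_v\ne0$, the factor $K_v$ is exact. In case (a) it is a Koszul complex. In case (b) the cohomology of $\bigwedge^{\ge1}V_\tau^*$ is spanned by $\xi_\tau$. So that of the second summand is spanned by $\xi_\tau\xi_{\bar\tau}$, which spans the image of the first summand. Thus $(K,\partial(\xi))$ is exact for all $\xi\ne0$.

For $\|\xi\|=1$ put $h(\xi)=\partial^*(\partial\partial^*+\partial^*\partial)^{-1}$, with adjoints taken for the metric given by the point of $\tilde X$. Let $[t]$ multiply $j$-forms by $t^j$. Then $\partial(t\xi)=[t]\partial(\xi)[t]^{-1}$ for $t>0$, and we extend $h$ by the same rule. This gives an equivariant contracting homotopy whose matrix entries are symbols.

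By the proof of Lemma 2.2, the Fourier multiplier $h$ is convolution with a kernel that is smooth off $0$. So it preserves $\mathcal C$. Now $\nabla h+h\nabla=1+Q$, where $Q$ raises the sum of the form degree on $\tilde X$ and the degree in $R$. Hence $1+Q$ is a null-homotopic automorphism of $\mathcal C$. ∎

**Definition 2.4.** For $f\in\mathcal S'$ the element $\delta_f\,o\in\mathcal C^c$ is closed. The *polylogarithm of type $J$* is the unique $\operatorname{pol}_J(f)\in\mathcal C^{c-1}/\nabla\mathcal C^{c-2}$ with
$$\nabla\operatorname{pol}_J(f)=\delta_f\,o .$$

## 3. Polylogarithmic Eisenstein classes

We first define the classes for $f(0)=0$ and compute them. After that we admit a pole along the zero section.

### 3.1 Specialization and decomposition

Suppose $0\notin D$. Given $\Phi\in\mathcal C$, take its component $\Phi^0$ of $K$-degree zero and project $R$ onto $\bigotimes_{\tau\in J}\operatorname{Sym}^{k_\tau}V_\tau$. Then take the Taylor coefficient at $w=0$ of degree $k_\tau$ in $w_\tau$ for $\tau\notin J$, and of degree $0$ in the other variables. Since $(\nabla\Phi)^0=\mathrm d\Phi^0$, this is a chain map $\operatorname{sp}$ from $\mathcal C$ to the $M$-valued forms on $S\times Y/E$.

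Let $\zeta\in H_q(Y/E,\mathbb C)=\bigwedge^qY_{\mathbb C}$. For a form $\gamma$ on $S\times Y/E$, define $\gamma/\zeta$ by averaging over $Y/E$, contracting with $\zeta$ and restricting to $y=0$. On cohomology this is the slant product.

**Definition 3.1.** For $f\in\mathcal S^0$ and $0\le q\le r-1$ put
$$\operatorname{Eis}^J_q(f\otimes\zeta)=[\operatorname{sp}\operatorname{pol}_J(f)]/\zeta\ \in H^{c-1-q}(S,M).$$

### 3.2 Solving the differential equation

For $\xi_v\ne0$ let $u_v=u_v(\xi,x)\in V_v$ be the shortest vector with $\xi_v(u_v)=1$. Let $u_\tau$ be its image in $V_\tau$, and put
$$\Omega(u_\tau)=\sum_{j=1}^n(-1)^{j-1}u_{\tau,j}\,\mathrm du_{\tau,1}\cdots\widehat{\mathrm du_{\tau,j}}\cdots\mathrm du_{\tau,n}.$$
If all $\xi_v$ are non-zero, define $l_\xi:X\to\mathbb R^r$ by $l_\xi(x)=(\log|\xi_v|_x)_v$. Let $\ell_\xi(x,y)$ be the image of $l_\xi(x)+y$ in $Y$. For any $J\subset \Sigma$ and any constant form $\theta$ on $\mathbb R^r$ put
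$$\eta_J(\xi)=\prod_{\tau\in J}u_\tau^{k_\tau}\Omega(u_\tau)\prod_{\tau\notin J}\xi_\tau^{k_\tau},\qquad \eta_{J,\theta}(\xi)=l_\xi^*\theta\wedge\eta_J(\xi).$$
These $M_J$-valued forms on $X$ are closed, because $u_\tau^{k_\tau}\Omega(u_\tau)$ is pulled back from a holomorphic form of top degree on the hyperplane $\xi_\tau=1$. For $g\in SL_n(F_{\mathbb R})$ and $a\in F_{\mathbb R}^\times$ they satisfy
$$g_*\eta_{J,\theta}(\xi)=\eta_{J,\theta}(g\xi),\qquad \eta_{J,\theta}(a\xi)=\lambda_J(a)^{-1}\eta_{J,\theta}(\xi).\tag{1}$$

Fix a smooth function $\varphi$ on $\mathbb R$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$.

**Proposition 3.2.** *There is an equivariant $K\otimes R$-valued form $\alpha(\xi)$ on $\tilde X$, whose coefficients are symbols, such that $\nabla(\alpha(\xi)e_\xi)=o\,e_\xi$ and*
$$\alpha^0(\xi)=\pm\,((n-1)!)^{|J|}\ \ell_\xi^*\beta\wedge\prod_{\tau\in J}\frac{\Omega(u_\tau)}{(2\pi i-u_\tau)^n}.\tag{2}$$
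*Here $\beta$ is a compactly supported $(r-1)$-form on $Y$ of integral $\pm1$.*

*Proof.* We work on the mode $e_\xi$ and omit this factor.

*One embedding.* This step is Nori's; compare [Gr, §4.1]. Let $\iota$ be contraction with $u_\tau$ on $\bigwedge V_\tau^*$. The anticommutator of $\mathrm d+\omega_\tau$ and $\iota$ is
$$\Pi=(2\pi i-u_\tau)+(\mathrm d\iota+\iota\,\mathrm d).$$
The first summand takes values in the units of $R$. The second is contraction with $\mathrm du_\tau$, so it is nilpotent and commutes with the first. Hence $\Pi$ is invertible. It commutes with $\mathrm d+\omega_\tau$, which kills $\mathrm{vol}_\tau$. Therefore $\alpha_\tau=\iota\,\Pi^{-1}\mathrm{vol}_\tau$ satisfies $(\mathrm d+\omega_\tau)\alpha_\tau=\mathrm{vol}_\tau$. The geometric series for $\Pi^{-1}$ gives
$$\alpha_\tau^0=\pm(n-1)!\,(2\pi i-u_\tau)^{-n}\Omega(u_\tau).$$
In case (a) of Definition 2.1 we put $\alpha_v=\alpha_\tau$.

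*Two conjugate embeddings.* Write $\alpha_\tau=\alpha_\tau^0+\alpha_\tau^+$ and $p_\tau=\omega_\tau\alpha_\tau^0$. Then $p_\tau$ has degree $n$ and is killed by $\mathrm d$ and by $\omega_\tau$. Moreover $(\mathrm d+\omega_\tau)\alpha_\tau^+=\mathrm{vol}_\tau-p_\tau$. Hence $b=\alpha_\tau^+\mathrm{vol}_{\bar\tau}+(-1)^np_\tau\alpha_{\bar\tau}^+$ satisfies
$$(\mathrm d+\omega_\tau+\omega_{\bar\tau})b=\mathrm{vol}_\tau\mathrm{vol}_{\bar\tau}-p_\tau p_{\bar\tau}.$$
The total differential in case (b) is
$$(g,b')\mapsto\big(\mathrm dg,\ \omega_\tau\omega_{\bar\tau}g-(\mathrm d+\omega_\tau+\omega_{\bar\tau})b'\big).$$
So $\alpha_v=((-1)^{n-1}\alpha_\tau^0\alpha_{\bar\tau}^0,\,-b)$ is a primitive of the top element $(0,\mathrm{vol}_\tau\mathrm{vol}_{\bar\tau})$.

*Several places.* Let $\alpha',\alpha''$ be primitives of the top elements $o',o''$ for two disjoint sets of places, defined where $\xi'\ne0$ and $\xi''\ne0$ respectively. Put $t=\varphi(\|\xi'\|/\|\xi''\|)$ and
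$$\alpha=t\,\alpha'o''+(-1)^{\deg o'}\big((1-t)\,o'\alpha''-\mathrm dt\,\alpha'\alpha''\big).\tag{3}$$
This is smooth where $(\xi',\xi'')\ne0$, and the Leibniz rule gives $\nabla\alpha=o'o''$. Its component of $K$-degree zero is $\pm\mathrm dt\,\alpha'^0\alpha''^0$.

Adding one place at a time yields (2), with $\beta=\mathrm dt_1\cdots\mathrm dt_{r-1}$. The logarithms of the $r-1$ ratios used are global coordinates on $Y$. So $\beta$ has compact support and integral $\pm1$. Equivariance and the symbol property are visible in the formulas. ∎

By Lemma 2.2, $\operatorname{pol}_J(f)$ is represented for all $f\in\mathcal S'$ by
$$\Phi(f)=\sum_{\xi\neq0}\hat f(\xi)\alpha(\xi)e_\xi .$$

### 3.3 The decomposition as an Eisenstein series

For $\operatorname{Re}s\gg0$ put
$$Z(f,s)=\sum_{\xi\ne0}\hat f(\xi)\,\ell_\xi^*\beta\wedge\eta_J(\xi)\,\nu(\xi)^{-s},\qquad \mathcal E(f,\theta,s)=\sum_{\xi\in(V^*\setminus0)/E}\hat f(\xi)\,\eta_{J,\theta}(\xi)\,\nu(\xi)^{-s}.$$
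Choose $b\in C_c^\infty(Y)$ whose $E$-translates sum to $1$. Then
$$\mathcal E(f,\theta,s)=\sum_{\xi\ne0}\hat f(\xi)\,b(l_\xi)\,\eta_{J,\theta}(\xi)\,\nu(\xi)^{-s}.\tag{4}$$
So both series are formed from interior symbols. By Lemma 2.2 they are entire in $s$ if $f(0)=0$.

Let $\bar\beta$ be the constant form on $Y$ with $\int_{Y/E}\bar\beta=\int_Y\beta$. The map $\zeta\mapsto\theta_\zeta=\iota_\zeta\bar\beta$ is an isomorphism $\bigwedge^qY_{\mathbb C}\to\bigwedge^{r-1-q}Y_{\mathbb C}^*$. We regard forms on $Y$ as forms on $\mathbb R^r$ through the quotient map.

**Proposition 3.3.** *For $f\in\mathcal S$ and $\operatorname{Re}s\gg0$ we have $Z(f,s)/\zeta=\mathcal E(f,\theta_\zeta,s)$. There is a constant $C\ne0$ such that, for all $f\in\mathcal S^0$,*
$$\operatorname{Eis}^J_q(f\otimes\zeta)=C\,[\mathcal E(f,\theta_\zeta,0)].\tag{5}$$

*Proof.* The factor $\hat f(\xi)\eta_J(\xi)\nu(\xi)^{-s}$ is $E$-invariant and independent of $y$. The average of $\sum_{a\in E}\ell_{a\xi}^*\beta$ over $Y/E$ is $\ell_\xi^*\bar\beta$. This proves the first claim.

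The series $(2\pi i-u_\tau)^{-n}$ contains every power of $u_\tau$ with a non-zero coefficient. The Taylor coefficient of $e_\xi$ used in $\operatorname{sp}$ is a non-zero multiple of $\prod_{\tau\notin J}\xi_\tau^{k_\tau}$. So (2) and Lemma 2.2 give $\operatorname{sp}\Phi(f)=C\,Z(f,0)$, and (5) follows by analytic continuation. ∎

### 3.4 A pole along the zero section

In this section we are in the exceptional case, so $\eta_J$ is homogeneous of degree $-m$. We say that a function of $(x,y,\xi)$ has *zero means* if, for each $(x,y)$, its mean over every product of spheres $\{|\xi_v|_x=\mathrm{const}_v\}$ vanishes.

**Lemma 3.4.** *If $\deg\theta<r$, then $\eta_{J,\theta}$ has zero means. So does $\ell_\xi^*\beta\wedge\eta_J$.*

*Proof.* We may assume that $\theta$ is a monomial. Then $\eta_{J,\theta}$ is a product of factors depending on one place each. At a place $v$ not occurring in $\theta$ the factor is $\prod_{\tau|v}\Omega(u_\tau)$.

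Take $x_v$ to be the standard norm and $|\xi_v|=1$, so that $u=u_v$ runs over the unit sphere. Let $\mathbb P_v$ be this sphere if $v$ is real, and the complex projective space of $V_v$ otherwise. Its dimension is $j=d_v(n-1)$.

A tangent vector to $X_v$ is a traceless symmetric or hermitian matrix $B$. Up to a constant, $\mathrm du(B)=Bu-\langle Bu,u\rangle u$ is the gradient on $\mathbb P_v$ of $q_B(u)=\langle Bu,u\rangle$. So the value of our factor on $B_1,\dots,B_j$, multiplied by the volume form of $\mathbb P_v$, is a constant multiple of $\mathrm dq_{B_1}\wedge\dots\wedge\mathrm dq_{B_j}$. Its integral vanishes by Stokes' theorem.

Finally, $\ell_\xi^*\beta$ is a combination of forms $l_\xi^*\theta$ with $\deg\theta<r$. The coefficients are forms in $y$ which are constant on products of spheres. ∎

**Lemma 3.5.** *Let $f\in\mathcal S$, and let $a$ be an interior symbol, homogeneous of degree $-m$, with zero means.*

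*(i) The series $\sum_{\xi\ne0}\hat f(\xi)a(\xi)\nu(\xi)^{-s}$ continues holomorphically to $\operatorname{Re}s>-1/d$, with values in $C^\infty(\tilde X)$.*

*(ii) Let $A$ be smooth on $\tilde X\times(V_{\mathbb R}^*\setminus0)$ with zero means. Suppose that, locally uniformly on $\tilde X$, the function $A$ decreases rapidly, $\partial_\xi A=O(\|\xi\|^{-m-1})$, and $\varepsilon^mA(\varepsilon\xi)\to a(\xi)$ on compact sets as $\varepsilon\to0$. Then $\varepsilon^m\sum_{\xi\ne0}\hat f(\xi)A(\varepsilon\xi)$ tends locally uniformly to the value of (i) at $s=0$.*

*Proof.* We may replace $\hat f$ by the characteristic function of a coset of a lattice, with fundamental cell $\square$. Work locally on $\tilde X$, and choose $\delta>0$ such that $\varphi(\|\xi\|/\delta)=1$ at all non-zero points of the coset.

Let $g$ be $\varphi(\|\xi\|/\delta)$ times either $a\nu^{-s}$ with $\operatorname{Re}s>0$, or $\varepsilon^mA(\varepsilon\xi)$. Then $g$ is integrable and has zero means, so $\int g=0$. Hence
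$$\sum_\xi g(\xi)=\sum_\xi\Big(g(\xi)-\frac1{\operatorname{vol}\square}\int_{\xi+\square}g\Big).$$
In the first case the terms on the right, and their derivatives on $\tilde X$, are $O(\|\xi\|^{-m-1-d\operatorname{Re}s})$. This proves (i). In the second case they are $O(\|\xi\|^{-m-1})$ uniformly in $\varepsilon$, and dominated convergence proves (ii). ∎

For $f\in\mathcal S'$ we regularize the value of $\Phi(f)$ on the zero section by taking Gaussian means around it. Put $a=C\,\ell_\xi^*\beta\wedge\eta_J$, which is the $\operatorname{Sym}^0$-component of $\alpha^0$. By Lemmas 3.4 and 3.5,
$$\operatorname{sp}_{\rm reg}\Phi(f):=\lim_{\varepsilon\to0}\sum_{\xi\ne0}\hat f(\xi)\,a(\xi)\,e^{-\varepsilon^2\|\xi\|^2}=C\,Z(f,0).$$
This equals $\operatorname{sp}\Phi(f)$ if $f(0)=0$. In general it need not be closed.

**Proposition 3.6.** *Let $f\in\mathcal S'$. Then $\mathcal E(f,\theta,s)$ is holomorphic for $\operatorname{Re}s>-1/d$ if $\deg\theta<r$. For $q\ge1$ the form $\operatorname{sp}_{\rm reg}\Phi(f)/\zeta=C\,\mathcal E(f,\theta_\zeta,0)$ is closed.*

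*Proof.* Holomorphy follows by applying the two lemmas to (4). The stated equality follows from Proposition 3.3. With $\theta_0=\sum_vd_v\,\mathrm dy_v$ on $\mathbb R^r$ we have $\mathrm d\log\nu(\xi)=l_\xi^*\theta_0$. Hence
$$\mathrm d\,\mathcal E(f,\theta_\zeta,s)=-s\,\mathcal E(f,\theta_0\wedge\theta_\zeta,s).$$
As $\theta_0\wedge\theta_\zeta$ has degree $r-q<r$, the right side vanishes at $s=0$. ∎

**Definition 3.7.** In the exceptional case with $q\ge1$, put $\mathcal S_q=\mathcal S'$ and
$$\operatorname{Eis}^J_q(f\otimes\zeta)=[\operatorname{sp}_{\rm reg}\Phi(f)/\zeta].$$
In all other cases put $\mathcal S_q=\mathcal S^0$.

Thus $\operatorname{Eis}^J_q$ is defined on $\mathcal S_q\otimes\bigwedge^qY_{\mathbb C}$, and (5) holds on all of this space.

## 4. Comparison with Harder's Eisenstein classes

### 4.1 The horospherical map

Let $I(\lambda)$ be the space of $\Gamma$-invariant functions $h$ on $V^*\setminus0$ with $h(a\xi)=\lambda(a)h(\xi)$ for $a\in F^\times$. It is finite dimensional, since $\Gamma$ has finitely many orbits on lines.

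Fix a $\Gamma$-stable $\mathcal O$-lattice $L_0\subset V$, and let $\mathfrak n(\xi)$ be the norm of the fractional ideal $\xi(L_0)$. For $h\in I(\lambda)$ and $\theta\in\bigwedge Y_{\mathbb C}^*$, Harder's Eisenstein series is
$$\operatorname{Eis}_H(h\otimes\theta,s)=\sum_{\xi\in(V^*\setminus0)/F^\times}h(\xi)\,\eta_{J,\theta}(\xi)\Big(\frac{\nu(\xi)}{\mathfrak n(\xi)}\Big)^{-s}.$$
Collecting the terms of $\mathcal E$ along lines gives
$$\mathcal E(f,\theta,s)=\operatorname{Eis}_H(\mathfrak n^{-s}\rho_s(f)\otimes\theta,s),\qquad \rho_s(f)(\xi)=\sum_{a\in F^\times/E}\frac{\hat f(a\xi)}{\lambda(a)|\mathrm Na|^s}.\tag{6}$$

The next argument goes back to Jacquet–Zagier [JZ]; compare [Gr, §4.7].

**Proposition 4.1.** *The map $\rho_s$ is meromorphic in $s$ and holomorphic at $0$. The map $\rho=\rho_0$ satisfies $\rho(\mathcal S')=I(\lambda)$. Moreover $\rho(\mathcal S^0)=I(\lambda)$ outside the exceptional case, and in that case $\rho(\mathcal S^0)$ has codimension at most one.*

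*Proof.* By averaging over $\Gamma/\Gamma(N)$ we may assume $\Gamma=\Gamma(N)$.

Let $\mathbb I_f$ be the group of finite ideles, and let $\mathcal W\subset V^*(\mathbb A_f)$ be the set of idele multiples of primitive vectors. It is a single $SL_n(\mathbb A_{F,f})$-orbit. Strong approximation for $SL_n$ and for the stabilizer $SL_{n-1}\ltimes\mathbb G_a^{n-1}$ gives
$$\Gamma\backslash(V^*\setminus0)=G_N\backslash\mathcal W.$$
So $\mathbb I_f$ acts on $I(\lambda)$ by scaling. The subgroup $F^\times U_N$ has finite index and acts by a character. Hence $I(\lambda)=\bigoplus_\chi I(\chi)$, where $\chi$ runs over the characters of $\mathbb I_f/U_N$ extending $\lambda|_{F^\times}$. They satisfy $|\chi(b)|=|b|^{-\sigma}$.

Orthogonality of characters on $\mathbb I_f/F^\times U_N$ gives, with a constant $C'>0$,
$$\rho_s(f)(\xi)=C'\sum_\chi\int_{\mathbb I_f}\hat f(b\xi)\,\chi(b)^{-1}|b|^s\,d^\times b .\tag{7}$$
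These are Tate integrals. Their local factors converge at $s=0$, because $\sigma>0$. Almost all local factors are those of $L(\chi_0,s+\sigma)$, where $\chi_0(b)=\lambda(b_\infty)\chi(b_f)^{-1}|b|^{-\sigma}$ is a unitary Hecke character.

For $\sigma>1$ this $L$-function is a convergent Euler product at $s=0$. For $\sigma=1$ every place is complex, and the two exponents of $\lambda$ there have sum $2$. No exponent equals $1$, so they differ, and $\chi_0$ is non-trivial on the unit circle. We now use Hecke's theorem [We, Ch. VII, XIII]: if a unitary Hecke character is not of the form $|\cdot|^{it}$, then its $L$-function is entire and non-zero at $1$.

In both cases $L(\chi_0,\sigma)$ is finite and non-zero. So $\rho_s$ is holomorphic at $0$. By (7), $\rho$ commutes with the scaling action of $\mathbb I_f$ on $\hat f$, and the summands of (7) at $s=0$ are its $\chi$-components.

Let $h\in I(\chi)$. Put $\hat f(\xi)=h(\xi')$ if $\xi$ is integral and congruent modulo $N$ to a primitive vector $\xi'$, and $\hat f(\xi)=0$ otherwise. This is well defined because $G_N$ is transitive on the primitive vectors in a residue class. As $\hat f(0)=0$, we have $f\in\mathcal S'$.

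For primitive $\xi$, the $\chi$-summand of (7) at $s=0$ is a positive constant times $L^{(N)}(\chi_0,\sigma)h(\xi)$, where the Euler factors dividing $N$ are omitted. Since $\rho(\mathcal S')$ is $\mathbb I_f$-stable, it contains $h$.

Finally, $I(\lambda)/\rho(\mathcal S^0)$ is a quotient of the line $\mathcal S'/\mathcal S^0$, on which $b\in\mathbb I_f$ acts by $|b|^{-n}$. If it is non-zero, then $\lambda=|\mathrm N|^n$ on $F^\times$. This forces $J=\Sigma$ and $k=0$. ∎

**Corollary 4.2.** *Each $\operatorname{Eis}_H(h\otimes\theta,s)$ is meromorphic for $\operatorname{Re}s>-1/d$ and holomorphic at $0$. Writing $\operatorname{Eis}_H(h\otimes\theta)$ for its value there, we have, for $f\in\mathcal S_q$,*
$$\operatorname{Eis}^J_q(f\otimes\zeta)=C\,[\operatorname{Eis}_H(\rho(f)\otimes\theta_\zeta)].$$

*Proof.* Choose $f_i$ such that the $\rho(f_i)$ form a basis of $I(\lambda)$. Take them in $\mathcal S'$ in the exceptional case and in $\mathcal S^0$ otherwise. The series $\mathcal E(f_i,\theta,s)$ are holomorphic for $\operatorname{Re}s>-1/d$, by §3.3 and Proposition 3.6.

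The matrix of the vectors $\mathfrak n^{-s}\rho_s(f_i)\in I(\lambda)$ is meromorphic, and it is holomorphic and invertible at $0$. Inverting it in (6) proves the first claim. The formula follows from (5) and (6). ∎

### 4.2 Restriction to the boundary

Let $\xi_1,\dots,\xi_n$ be a basis of $V^*$. Let $P\subset SL_n$ be the stabilizer of $F\xi_1$ and $U$ its unipotent radical. Put $\Gamma_P=\Gamma\cap P$ and $\Gamma_U=\Gamma\cap U$.

Let $\mathcal A_P$ be the complex of $M$-valued forms on $X$ invariant under $U(F_{\mathbb R})\Gamma_P$. The *constant term*, that is, the average over $U(F_{\mathbb R})/\Gamma_U$, is a chain map from forms on $S$ to $\mathcal A_P$.

For $a\in F_{\mathbb R}^\times$ let $t(a)$ multiply $\xi_1$ by $a^{1-n}$ and the other $\xi_j$ by $a$. These elements are central in $P/U$, so they act on $\mathcal A_P$.

**Proposition 4.3.** *Let $\omega=\sum_i h_i\otimes\theta_i$ and $\theta=\sum_i h_i(\xi_1)\theta_i$.*

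*(i) The constant term of $\operatorname{Eis}_H(\omega)$ is $\eta_{J,\theta}(\xi_1)+\gamma$. The element $t(a)$ acts on the first summand by $\lambda(a)^{n-1}$, and on $\gamma$ by $\lambda(a)^{-1}|\mathrm Na|^n$.*

*(ii) If $\operatorname{Eis}_H(\omega)$ is exact, then $\omega=0$.*

*Proof.* (i) The line $F\xi_1$ contributes the first summand, whose character is given by (1). For $\operatorname{Re}s\gg0$, each $\Gamma_U$-orbit of other lines contributes a combination of the forms
$$\int_{F_{\mathbb R}}\eta_{J,\theta_i}(\xi'+b\xi_1)\,\nu(\xi'+b\xi_1)^{-s}\,db,\qquad 0\ne\xi'\in F\xi_2+\dots+F\xi_n .$$
We have $t(a)(\xi'+b\xi_1)=a(\xi'+a^{-n}b\,\xi_1)$. By (1), $t(a)$ therefore multiplies these integrals by $\lambda(a)^{-1}|\mathrm Na|^{n-s}$. Their total contribution continues to $s=0$ by Corollary 4.2, and it keeps this transformation law.

(ii) The two characters in (i) differ, because no exponent of $\lambda$ equals $1$. Both summands are closed and their sum is exact in $\mathcal A_P$. So $\eta_{J,\theta}(\xi_1)$ is exact in $\mathcal A_P$.

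Choose $x\in X$ for which the basis is orthogonal. The map $(u(\xi_1,\cdot),l_{\xi_1})$ identifies the orbit $U(F_{\mathbb R})\,t(\exp Y)\,x$ with $\{u\in V_{\mathbb R}:\xi_1(u)=1\}\times Y$. For a suitable $E'\subset E$ of finite index, $\Gamma_U\,t(E')$ is a subgroup of $\Gamma_P$ acting on this orbit with compact quotient.

For $\theta'\in\bigwedge Y^*_{\mathbb C}$, the closed form $\eta_{J^c,\theta'}(\xi_1)$ has values in the dual of $M$. It descends to the compact quotient, since $\lambda_{J^c}=\mathrm N^n\lambda^{-1}$ is trivial on $E$. As $\xi_1(u)=1$, its product with $\eta_{J,\theta}(\xi_1)$ is a non-zero multiple of
$$l_{\xi_1}^*(\theta\wedge\theta')\wedge\prod_{\tau\in\Sigma}\Omega(u_\tau).$$
If $\theta\ne0$, we can choose $\theta'$ so that this is a volume form. That contradicts exactness. Hence $\theta=0$ for every $\xi_1$, which means $\omega=0$. ∎

### 4.3 Determination of the image

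**Theorem 4.4.** *Let $F$ be any number field, $n\ge2$ and $J$ admissible. Then $\operatorname{Eis}_H$ induces an isomorphism*
$$\rho(\mathcal S_q)\otimes\textstyle\bigwedge^{r-1-q}Y_{\mathbb C}^*\ \xrightarrow{\ \sim\ }\ \operatorname{im}(\operatorname{Eis}^J_q)\subset H^{c-1-q}(S,M),$$
*and the kernel of $\operatorname{Eis}^J_q$ is $\ker(\rho|_{\mathcal S_q})\otimes\bigwedge^qY_{\mathbb C}$. We have $\rho(\mathcal S_q)=I(\lambda)$, except possibly for $J=\Sigma$, $k=0$, $q=0$, where the codimension is at most one.*

*Proof.* Combine Proposition 4.1, Corollary 4.2 and Proposition 4.3(ii). ∎

Now let $n=2$. The determinant identifies $V$ with $V^*$, and hence every $M_J$ with the self-dual module $M_k$.

We use Harder's description of the boundary cohomology [Ha, §2, Theorem 1], in the following classical form. The boundary component at the cusp $F\xi_1$ is homotopy equivalent to $\Gamma_P\backslash X$, and passing to the constant term identifies its cohomology with that of $\mathcal A_P$. A basis is given by those forms $\eta_{J,\theta}(\xi_1)$ which are $\Gamma_P$-invariant, where $J\subset\Sigma$ is arbitrary and $\theta$ runs through a basis of $\bigwedge Y_{\mathbb C}^*$. Thus
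$$B:=H^\bullet(\partial S,M_k)=\bigoplus_{J\subset\Sigma}B_J,\qquad B_J=I(\lambda_J)\otimes\textstyle\bigwedge Y_{\mathbb C}^*,$$
where $h\otimes\theta$ stands for $h(\xi)\eta_{J,\theta}(\xi)$ at the cusp $F\xi$.

*Proof of Theorem A.* Put $B^-=\bigoplus_{J\in\mathcal P}B_{J^c}$, so that $B=B^+\oplus B^-$. The Poincaré pairing on $B$ is non-degenerate.

It pairs $B_J$ trivially with $B_{J'}$ unless $J'=J^c$. Indeed, if $J$ and $J'$ meet, then a $1$-form $\Omega(u_\tau)$ occurs twice in the product. If they are disjoint and do not cover $\Sigma$, then the product has degree less than $\dim\partial S=d+r-1$.

So $B^+$ and $B^-$ are isotropic, and both have dimension $\frac12\dim B$. By Stokes' theorem $\operatorname{im}(\operatorname{res})$ is isotropic as well. Therefore
$$\dim\operatorname{im}(\operatorname{res})\le\dim B^+.\tag{8}$$

At a cusp, $t(a)$ acts on $B_{J'}$ by $\lambda_{J'}(a)$. These characters are pairwise distinct, and $\lambda_J^{-1}|\mathrm N|^2=\lambda_{J^c}$. So Proposition 4.3(i) shows that, for $\omega\in B^+$ with $\operatorname{Eis}_H(\omega)$ closed,
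$$\operatorname{res}[\operatorname{Eis}_H(\omega)]\in\omega+B^-.\tag{9}$$

Let $W$ be the sum of the images of all $\operatorname{Eis}^J_q$ with $J\in\mathcal P$. It lives in positive degrees. By Theorem 4.4 and (9), the sum is direct, it is contained in the Eisenstein cohomology, and $\operatorname{res}$ is injective on it.

If $k\ne0$, then $\dim W=\dim B^+$, and (8) gives $\operatorname{res}W=\operatorname{im}(\operatorname{res})$.

If $k=0$, then $\dim W\ge\dim B^+-1$. Here $\operatorname{im}(\operatorname{res})$ also contains the constants in degree zero. So (8) gives $\operatorname{im}(\operatorname{res})=\mathbb C\oplus\operatorname{res}W$. In particular $\rho(\mathcal S^0)$ has codimension exactly one in the exceptional case.

In both cases $W$ maps isomorphically onto the part of $\operatorname{im}(\operatorname{res})$ of positive degree. By (9), $\operatorname{res}$ is injective on $\bigoplus_{p>0}H^p_{\rm Eis}(S,M_k)$. This space contains $W$, so it equals $W$. ∎

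## 5. The topological polylogarithm

Let $n\ge2$ again. Consider the family of tori $\mathcal T=(\Gamma\times E)\backslash(\tilde X\times T)$ over $S\times Y/E$, and let $\mathcal D\subset\mathcal T$ be the finite cover of the base defined by $D$.

We use the following facts from [BKL] and [Gr, §2.4]. For $\mathbb Q$-valued $f\in\mathcal S'$ there is a unique class
$$\operatorname{pol}(f)\in H^{m-1}(\mathcal T\setminus\mathcal D,\ Log_{\mathbb Q}\otimes or)$$
with residue $f$. Any current which is smooth off $\mathcal D$ and solves
$$\Big(\mathrm d+\sum_{\tau\in\Sigma}\nabla_\tau\Big)\Phi=\delta_f\prod_{\tau\in\Sigma}\mathrm{vol}_\tau\tag{10}$$
represents this class, up to a normalizing constant depending only on $F$ and $n$. If $f(0)=0$, the topological Eisenstein classes are the components of $0^*\operatorname{pol}(f)$.

### 5.1 Fields with a complex place

*Proof of Theorem B(ii).* Repeat the proof of Proposition 3.2, using the full de Rham complex $\bigwedge V_\tau^*\otimes\bigwedge V_{\bar\tau}^*$ at each complex place. There $\alpha_v=\alpha_\tau\mathrm{vol}_{\bar\tau}$ is an equivariant primitive of the top form, and $\alpha_v^0=0$. Formula (3) then yields a global primitive $\alpha$ with $\alpha^0=0$.

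The current $\sum_{\xi\ne0}\hat f(\xi)\alpha(\xi)e_\xi$ solves (10), and it is smooth off $\mathcal D$ by Lemma 2.2. It has no component of fiber degree zero. Its pullback along the zero section is therefore zero. ∎

### 5.2 Totally real fields and the spherical classes

Let $F$ be totally real. Then admissibility means that $J=\Sigma$ and all $k_\tau$ are equal. The complex of Definition 2.1 is the de Rham complex of $Log$, so $\Phi(f)$ solves (10). The module $M$ is the $E$-invariant part of $\operatorname{Sym}^{\sum k_\tau}V_{\mathbb C}$, and the projection onto it is defined over $\mathbb Q$. This proves Theorem B(i) on $\mathcal S^0$, where for $n=2$ we recover Graf's operators.

It remains to treat $k=0$, $q\ge1$ and $f\in\mathcal S'$. The obstruction to specializing such a polylogarithm is the Euler class, as in [BCG1]. The point is that this class comes from $S$, so the slant product removes it.

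Let $\pi:\mathcal V^\times\to S$ be the complement of the zero section in the oriented vector bundle $\Gamma\backslash(X\times V_{\mathbb R})$. Since $E$ is totally positive, the map $(x,y,w)\mapsto((x,e^{-y}w),y)$ induces an isomorphism
$$(\Gamma\times E)\backslash\big(\tilde X\times(V_{\mathbb R}\setminus0)\big)\cong\mathcal V^\times\times Y/E .$$
This space is homotopy equivalent to a punctured tubular neighborhood of the zero section of $\mathcal T$.

Apply the augmentation $Log_{\mathbb Q}\to\mathbb Q$ to $\operatorname{pol}(f)$ and restrict to that neighborhood. For $\zeta\in H_q(Y/E,\mathbb Q)$, let $\operatorname{Eis}^{\rm top}_q(f\otimes\zeta)$ be the image of the resulting class under
$$H^{m-1}(\mathcal V^\times\times Y/E,\mathbb Q)\xrightarrow{\ /\zeta\ }H^{m-1-q}(\mathcal V^\times,\mathbb Q)\xrightarrow{(\pi^*)^{-1}}H^{m-1-q}(S,\mathbb Q).$$
Here $\pi^*$ is invertible by the Gysin sequence, because $m-1-q\le m-2$.

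**Proposition 5.1.** *For $k=0$ and $q\ge1$, the operator $\operatorname{Eis}^\Sigma_q$ is a non-zero constant multiple of $\operatorname{Eis}^{\rm top}_q\otimes\mathbb C$.*

*Proof.* Let $G=\prod_v\{g\in GL(V_v):\det g=\pm1\}$. The bundle $X\times V_{\mathbb R}$ has a $G$-invariant metric connection. Let $\psi$ be its global angular form, so that $\psi$ has integral one over each sphere and $\mathrm d\psi$ is pulled back from the base. Put $\Psi_\varepsilon=\mathrm d\varphi(\|w\|/\varepsilon)\wedge\psi$. This form has compact support in each punctured fiber and fiber integral one.

On closed forms of degree at most $m-2$, the map $\gamma\mapsto\pi_*(\gamma\wedge\Psi_\varepsilon)$ induces $(\pi^*)^{-1}$. To see this, write $\gamma=\pi^*\gamma_0+\mathrm d\gamma_1$. The form $\gamma_1\wedge\mathrm d\Psi_\varepsilon$ has fiber degree less than $m$, so $\pi_*(\mathrm d\gamma_1\wedge\Psi_\varepsilon)$ is exact. Since $\Psi_\varepsilon$ comes from $\mathcal V^\times$, this operation also commutes with $/\zeta$.

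From now on keep only the $\operatorname{Sym}^0$-components of $\Phi(f)$ and $\alpha$. Over any relatively compact open subset of $S$, and for all small $\varepsilon$, the class $\operatorname{Eis}^{\rm top}_q(f\otimes\zeta)$ is then represented, up to the normalizing constant, by
$$\pi_*(\Phi(f)\wedge\Psi_\varepsilon)/\zeta.$$

By construction, the component of $\alpha$ of fiber degree $j$ is homogeneous of degree $j-m$ in $\xi$. Rescaling $w$ therefore gives
$$\pi_*(\Phi(f)\wedge\Psi_\varepsilon)=\varepsilon^m\sum_{\xi\ne0}\hat f(\xi)A(\varepsilon\xi),\qquad A(\xi)=\pi_*(\alpha(\xi)e_\xi\wedge\Psi_1).$$
The function $A$ is a sum of these homogeneous components multiplied by Schwartz functions. The Schwartz function multiplying $\alpha^0$ has value $1$ at the origin. So $A$ satisfies the estimates of Lemma 3.5(ii), with $a=\alpha^0$.

We claim that $A$ has zero means. Each of $\alpha$, $\Psi_1$ and $\pi_*$ is $G$-equivariant up to the character $\prod_v\det$. So the mean of $A$ over a product of spheres is an $(m-1)$-covector on $\tilde X$ on which the stabilizer $\prod_vO(n)$ acts by $\prod_v\det$.

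By the first fundamental theorem of invariant theory, a multilinear function of $j$ symmetric matrices on which $O(n)$ acts by $\det$ is a combination of complete contractions involving one volume tensor. The $n$ indices of that tensor are joined in pairs by chains of matrices. A chain of length $0$ or $1$ gives zero by symmetry. So a non-zero such function has $j\ge n$. A non-zero covector as above must therefore have degree at least $nd=m$. This proves the claim.

By Lemma 3.5(ii), $\pi_*(\Phi(f)\wedge\Psi_\varepsilon)$ tends locally uniformly to $\operatorname{sp}_{\rm reg}\Phi(f)$. Hence, up to the normalizing constant, the two classes have the same period over every compact cycle in $S$. ∎

This completes the proof of Theorem B.

**Corollary 5.2.** *Let $F$ be totally real. The Eisenstein subspaces of Theorem 4.4 are defined over $\mathbb Q$. For $n=2$ and every $p>0$, the space $H^p_{\rm Eis}(S,M_k)$ is spanned by rational topological classes, and the section of $\operatorname{res}$ with this image is defined over $\mathbb Q$.*

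*Proof.* Combine Theorem B(i) with Theorem 4.4 and Theorem A. ∎
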